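\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bs}{{\bf s}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}

\title{A short proof of a lower bound\\ for the duals of some geometric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a power of a prime $p$. The words of the dual of the $p$-ary code of points and lines of $\AG(m,q)$ or $\PG(m,q)$ can be viewed as multisets of points that meet every line in a multiple of $p$ points.

In 2025 Csajb\'ok, Longobardi, Marino and Trombetti showed, for $q>p>2$, that an affine multiset of this kind with a point of multiplicity $1$ has size at least $(p-1)q^{m-1}+pq^{m-2}$. They deduced that the minimum weight of the dual code is at least $2(q-q/p+1)q^{m-2}$.

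We obtain both bounds from one elementary observation: the support of a non-zero affine codeword meets at least $(q-q/p+1)q^{m-2}$ lines of some parallel class. The proof is self-contained and works for every $q$. It also shows that a point of multiplicity $1$ is not needed.
\end{abstract}

\section{Introduction}

Throughout, $q=p^h$ with $p$ prime and $h\geq1$, and $\Sigma$ stands for $\AG(m,q)$ or $\PG(m,q)$. The incidence vectors of the lines of $\Sigma$ span a code $\cC_\Sigma(m,q)$ over $\F_p$. Its \textit{dual} $\cC_\Sigma(m,q)^\perp$ consists of the functions $\bs$ from the points of $\Sigma$ to $\F_p$ whose sum over each line is zero. The \textit{support} of $\bs$ is the set of points where $\bs$ does not vanish, and the \textit{weight} $w(\bs)$ is the size of the support.

For $m\geq 2$, work of Delsarte \cite{Delsarte}, Assmus and Key \cite{AK} and Calkin, Key and De Resmini \cite{CKR} shows that non-zero words of the dual code have weight at least $(q+p)q^{m-2}$. This is exact for even $q$. Bagchi and Inamdar \cite[Theorem 3]{BI} proved the bound
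\[
2\left(\frac{q^m-1}{q-1}\left(1-\frac1p\right)+\frac1p\right),
\]
and Lavrauw, Storme and Van de Voorde \cite{LSV} reduced the corresponding problem for points and $k$-spaces to that for points and lines.

Reading the values of a codeword $\bs$ as integers in $\{0,\ldots,p-1\}$ turns $\bs$ into a $(0\bmod p)$-\textit{multiset}: a multiset of points that meets each line in a multiple of $p$ points, counted with multiplicity. We write $\sigma(\bs)$ for its size, that is, for the sum of these integers. Call a $(0\bmod p)$-multiset \textit{non-trivial} if some multiplicity is not divisible by $p$. Reducing such a multiset modulo $p$ gives a non-zero codeword and does not increase the size. So a lower bound on $\sigma$ is a lower bound on the size of all non-trivial $(0\bmod p)$-multisets.

Csajb\'ok, Longobardi, Marino and Trombetti proved the following.

\begin{result}[{\cite[Theorems 1.2 and 4.4]{CLMT}}]\label{res}
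Let $m\geq2$ and $q>p$.
\begin{itemize}
\item[\rm(a)] If $p>2$ and $\bs\in\cC_{\AG}(m,q)^\perp$ takes the value $1$, then $\sigma(\bs)\geq(p-1)q^{m-1}+pq^{m-2}$.
\item[\rm(b)] If $\bs\in\cC_{\PG}(m,q)^\perp$ is non-zero, then $w(\bs)\geq2(q-q/p+1)q^{m-2}$.
\end{itemize}
\end{result}

Part (a) is their main theorem, and (b) is derived from it. The proof of (a) adapts the method of Ball, Blokhuis, G\'acs, Sziklai and Weiner \cite{BBGSW}. It attaches to the multiset a polynomial in two variables over $\F_{q^m}$ and analyses a chain of differential relations between its coefficients. In \cite[Section 4]{CLMT} the hypothesis on the value $1$ is removed for $p\in\{3,5\}$, and for codewords whose non-zero values lie in a set $\{t,p-t\}$.

Adriaensen \cite{Adr} has since found a combinatorial proof of (b). Using induction on $m$ and an inequality of Haemers \cite{Haemers}, he shows that the minimum weight for $\PG(m,q)$ is exactly $q^{m-2}$ times that for $\PG(2,q)$, and he then applies the planar Bagchi--Inamdar bound. This reduction to the plane says more about weights than we prove here. It does not give (a), whose hypothesis is not inherited by hyperplane sections.

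We prove both parts at once, in the following stronger form.

\begin{theorem}\label{main}
Let $q$ be any power of a prime $p$, let $m\geq2$, and let $\Sigma$ be $\AG(m,q)$ or $\PG(m,q)$. Every non-zero $\bs\in\cC_\Sigma(m,q)^\perp$ satisfies
\begin{equation}\label{bounds}
\sigma(\bs)\geq(p-1)q^{m-1}+pq^{m-2}
\qquad\text{and}\qquad
w(\bs)\geq2\left(q-\frac qp+1\right)q^{m-2}.
\end{equation}
\end{theorem}

The two bounds are $pK_m$ and $2K_m$, where
\[
K_m=\left(q-\frac qp+1\right)q^{m-2}.
\]
A line that meets the support contributes at least $p$ to $\sigma(\bs)$ and at least $2$ to $w(\bs)$. In the affine case it is therefore enough to find $K_m$ parallel lines that meet the support. We find them by showing that the lowest non-vanishing moment of $\bs$, taken along the lines of a suitable parallel class, is a polynomial of degree less than $q/p$ in the $p$-th powers of the coordinates.

The technique of expanding a function in monomials and testing it on lines is standard in low-degree testing and in the theory of lifted codes; see Friedl and Sudan \cite{FS} and Guo, Kopparty and Sudan \cite{GKS}. First moments of parallel sections, in the form of centroids, also occur in work on the direction problem; see for instance \cite{Sziklai}. To our knowledge, Lemma \ref{key} below and the first bound of \eqref{bounds} in this generality are new.

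Section \ref{sec:affine} treats the affine case and contains the whole proof of Result \ref{res}(a). Section \ref{sec:example} recalls a known example showing that the bound on $\sigma$ is exact. Section \ref{sec:proj} passes to projective spaces.

\section{\texorpdfstring{On parallel lines meeting an affine $(0\bmod p)$-multiset}{On parallel lines meeting an affine (0 mod p)-multiset}}\label{sec:affine}

We use the convention $0^0=1$ and two textbook facts.
\begin{itemize}
\item[(F1)] Every function $\F_q^n\to\F_q$ is given by a unique polynomial of degree less than $q$ in each variable.
\item[(F2)] A non-zero polynomial of total degree $e<q$ has at most $eq^{n-1}$ zeros in $\F_q^n$.
\end{itemize}
To see (F2) for $e>0$, use (F1) to choose a vector $v$ at which the homogeneous part of degree $e$ does not vanish. On each of the $q^{n-1}$ lines with direction $v$, the polynomial then has degree exactly $e$.

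\begin{lemma}\label{key}
Let $m\geq2$, and let $f\colon\F_q^m\to\F_q$ be a non-zero function whose sum over each line is zero. Then some parallel class contains at least $K_m$ lines on which $f$ is not identically zero.
\end{lemma}

\begin{proof}
Let $d\geq0$ be the least integer such that
\[
\sum_{y\in\F_q}y^df(P+yv)\neq0\qquad\text{for some }P,v\in\F_q^m,\ v\neq0.
\]
It exists because $\sum_y(1-y^{q-1})f(P+yv)=f(P)$, and $d\geq1$ by hypothesis. Choose affine coordinates $(x,y)\in\F_q^{m-1}\times\F_q$ in which such a pair is $P=0$, $v=(0,\ldots,0,1)$, and put
\[
c(x)=\sum_{y\in\F_q}y^df(x,y).
\]
Then $c(0)\neq0$. If $c(x)\neq0$, then $f$ is not identically zero on the line $\{x\}\times\F_q$. So it suffices to show that $c$ has at most $q^{m-1}-K_m=(q/p-1)q^{m-2}$ zeros.

By (F1) we can write $f(x,y)=\sum_\beta f_\beta(y)x^\beta$, where $\beta$ runs over $\{0,\ldots,q-1\}^{m-1}$ and $x^\beta=\prod_ix_i^{\beta_i}$. Thus
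\[
c(x)=\sum_\beta c_\beta x^\beta,\qquad c_\beta=\sum_{y\in\F_q}y^df_\beta(y).
\]

\noindent\textit{Claim. If $c_\beta\neq0$, then every $\beta_i$ is divisible by $p$, and $\sum_i\beta_i<q$.}

\smallskip
Let $I\subseteq\{1,\ldots,m-1\}$ and $t\in\F_q$, and write $\beta_I=\sum_{i\in I}\beta_i$. In the point $(x,y)$, multiply each $x_i$ with $i\in I$ by $1+ty$. For fixed $x$, the resulting point has the form $P'+yv'$, where $P'=(x,0)$ and $v'$ has last coordinate $1$. The minimality of $d$ therefore gives
\[
0=\sum_{y\in\F_q}y^{d-1}f(P'+yv')=\sum_\beta x^\beta\sum_{y\in\F_q}y^{d-1}f_\beta(y)(1+ty)^{\beta_I}.
\]
This holds for every $x$, so by (F1)
\begin{equation}\label{star}
\sum_{y\in\F_q}y^{d-1}f_\beta(y)(1+ty)^{\beta_I}=0\qquad\text{for all }\beta,\ I,\ t.
\end{equation}

Now fix $\beta$ with $c_\beta\neq0$. Suppose that $0\leq n<q$ and that $z^n=z^{\beta_I}$ for all $z\in\F_q$. With $n$ in place of $\beta_I$, the left side of \eqref{star} is a polynomial in $t$ of degree less than $q$ that vanishes on $\F_q$. Hence its coefficient of $t$, which is $nc_\beta$, is zero. So $p\mid n$.

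Taking $I=\{i\}$ and $n=\beta_i$ gives $p\mid\beta_i$. If $\sum_i\beta_i\geq q$, take $I$ minimal with $\beta_I\geq q$. Then $\beta_I\leq2q-2$, so we may take $n=\beta_I-(q-1)$. But this $n$ is congruent to $1$ modulo $p$, a contradiction. The claim follows.

\smallskip
By the claim, $c(x)=g(x_1^p,\ldots,x_{m-1}^p)$ for a non-zero polynomial $g$ of total degree at most $q/p-1$. Since $z\mapsto z^p$ permutes $\F_q$, the functions $c$ and $g$ have equally many zeros. By (F2) there are at most $(q/p-1)q^{m-2}$ of them.
\end{proof}

\begin{theorem}\label{affine}
If $m\geq2$ and $\bs\in\cC_{\AG}(m,q)^\perp$ is non-zero, then $\sigma(\bs)\geq pK_m$ and $w(\bs)\geq2K_m$.
\end{theorem}

\begin{proof}
Lemma \ref{key}, applied to $f=\bs$, gives $K_m$ pairwise disjoint lines that meet the support. On each of them the values of $\bs$, read in $\{0,\ldots,p-1\}$, add up to a positive multiple of $p$. So their sum is at least $p$, and at least two of them are non-zero.
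\end{proof}

\section{An example of minimum size}\label{sec:example}

The bound on $\sigma$ is shown to be sharp in \cite[Section 3]{CLMT}. For completeness we verify the simplest case of that construction, whose support goes back to \cite{LSV2}. Nothing in this section is used in the proof of Theorem \ref{main}.

In $\PG(2,q)$, let $A$ be the set of affine points $(x,x^p)$ with $x\in\F_q$. Let $D$ be the set of the $(q-1)/(p-1)$ points at infinity with slopes $x^{p-1}$, $x\neq0$. Give multiplicity $1$ to the points of $A$, and multiplicity $p-1$ to the points at infinity outside $D$.

The additive map $x\mapsto x^p-\lambda x$ has a kernel of size $p$ if $\lambda$ is a slope in $D$, and is bijective otherwise. Hence an affine line meets $A$ in $0$ or $p$ points if its direction is in $D$. Every other affine line, vertical or not, meets $A$ exactly once. The line at infinity has total multiplicity $(p-1)(q+1)-(q-1)=(p-2)q+p$. So we have a $(0\bmod p)$-multiset of size $(p-1)q+p$.

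Some line with direction in $D$ misses $A$, and therefore misses the multiset. Deleting this line leaves a word $\bs_0\in\cC_{\AG}(2,q)^\perp$. For $m\geq2$ put $\bs(x_1,\ldots,x_m)=\bs_0(x_1,x_2)$. Under projection onto the first two coordinates, a line of $\AG(m,q)$ maps either bijectively onto a line or $q$-to-one onto a point. Thus $\bs\in\cC_{\AG}(m,q)^\perp$, and
\[
\sigma(\bs)=\bigl((p-1)q+p\bigr)q^{m-2}=pK_m.
\]
Extending $\bs$ by zero on the hyperplane at infinity gives a word of $\cC_{\PG}(m,q)^\perp$ of the same size.

\section{\texorpdfstring{The two bounds for $\cC_{\PG}(m,q)^\perp$}{The two bounds in projective space}}\label{sec:proj}

The projective case follows by averaging over hyperplanes, as in \cite[Proposition 1]{CKR} and \cite[Lemma 4.1]{CLMT}. Together with Theorem \ref{affine}, the next statement proves Theorem \ref{main}.

\begin{theorem}\label{proj}
If $m\geq1$ and $\bs\in\cC_{\PG}(m,q)^\perp$ is non-zero, then $\sigma(\bs)\geq pK_m$ and $w(\bs)\geq2K_m$.
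\end{theorem}

\begin{proof}
We use induction on $m$. For $m=1$ we have $\sigma(\bs)\geq p$ and $w(\bs)\geq2$, while $K_1=1-1/p+1/q\leq1$.

Let $m\geq2$. If some hyperplane misses the support, delete it and apply Theorem \ref{affine}. Otherwise $\bs$ restricts to a non-zero codeword on every hyperplane. By induction, each restriction has size at least $pK_{m-1}$ and weight at least $2K_{m-1}$. Every point lies on a proportion $(q^m-1)/(q^{m+1}-1)<1/q$ of the hyperplanes. Averaging over all hyperplanes therefore gives $\sigma(\bs)/q\geq pK_{m-1}$ and $w(\bs)/q\geq2K_{m-1}$. Since $qK_{m-1}=K_m$, we are done.
\end{proof}

Combining Theorem \ref{main} with Section \ref{sec:example}, we obtain the exact minimum in every characteristic.

\begin{corollary}
For every $q=p^h$ and $m\geq2$, the smallest size of a non-trivial $(0\bmod p)$-multiset in $\AG(m,q)$ or $\PG(m,q)$ is $(p-1)q^{m-1}+pq^{m-2}$.
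\end{corollary}

The bound on the weight, in contrast, is not exact in general; see \cite{DV} for an improvement in planes of order $p^2$.

\end{document}
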